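\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\eps{\varepsilon}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\hn{\hat n}
\newcommand\dK{d_{\mathrm K}}

\title[The rate of convergence for Quicksort]
{Quicksort and the path length of preferential attachment trees converge
at the rate $\log n/n$}
\author{Claude}
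\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact rate of convergence in the limit theorem for Quicksort, in
the Kolmogorov distance and in the Wasserstein distances of all finite orders.
This closes the gaps left by Fill and Janson (2002). The results hold for the
total path length of every linear preferential attachment tree, and are proved
by regarding these trees as random split trees. We also give a complete
asymptotic expansion in the local limit theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The aim of this paper is to find the exact rate of convergence in the limit
theorem for the number of comparisons used by Quicksort, and more generally for
the total path length of a linear preferential attachment tree. We do this by
regarding the trees as random split trees, which is possible by a theorem of
Janson \cite{Janson}.

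Recall that a linear preferential attachment tree grows from a single root, one
node at a time. A node with $d$ children has weight $\chi d+\rho$, and each new
node picks its parent with probabilities proportional to the weights. Here
$\rho>0$, and if $\chi<0$, then $\rho/|\chi|$ has to be an integer. We exclude
the case $\chi+\rho=0$, where the tree is a path, and scale the weights so that
\begin{equation}\label{gamma}
 \rho=\gamma,\qquad \chi=1-\gamma .
\end{equation}
Thus either $0<\gamma\le1$, or $\gamma=m/(m-1)$ for an integer $m\ge2$. The
values $\gamma=\frac12$, $1$ and $2$ give the standard preferential attachment
tree, the random recursive tree and the binary search tree. We denote the tree
with $n$ nodes by $T_n$. Its total weight is non-random, and equals
\begin{equation}\label{hn}
 \hn:=n+\gamma-1 .
\end{equation}

Let $L_n$ be the total path length of $T_n$, i.e., the sum of the depths of its
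nodes, and let
\begin{equation}\label{Yn}
 \mu_n:=\E L_n,\qquad Y_n:=(L_n-\mu_n)/\hn .
\end{equation}
For $\gamma=2$, $L_n$ is distributed as the number of comparisons made by
Quicksort on $n$ keys in random order. In this case, R\'egnier \cite{Regnier}
and R\"osler \cite{Rosler} proved that $Y_n$ converges in distribution to a
random variable $Y$. The same holds for every $\gamma$, see
\cite{Mahmoud,DobrowFill,Sulzbach}.

We measure the rate of convergence by the Kolmogorov distance
$\dK(Y_n,Y):=\sup_x|\P(Y_n\le x)-\P(Y\le x)|$, and by the Wasserstein distance
$d_p(Y_n,Y)$, which is the minimum of the $L^p$ distance over all couplings.
For Quicksort, Fill and Janson \cite{FJrates} showed that, for every $\eps>0$,
\begin{equation}\label{FJ}
 \frac cn\le \dK(Y_n,Y)\le C_\eps n^{-1/2+\eps},
 \qquad
 c\,\frac{\log n}{n}\le d_2(Y_n,Y)\le Cn^{-1/2},
\end{equation}
and left the true rates open. Neininger and R\"uschendorf \cite{NR} found the
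order $\log n/n$ in the Zolotarev metric $\zeta_3$, which uses only smooth test
functions. Fill and Janson \cite{FJsmooth} showed that $Y$ has an infinitely
differentiable density, and Bollob\'as, Fill and Riordan \cite{BFR} proved a
local limit theorem, with an error $O(n^{-\eps})$ in \eqref{local} below for a
small $\eps>0$. As far as we know, the gaps in \eqref{FJ} have remained.

Our main results are as follows. Write $F(x):=\P(Y\le x)$ and
\begin{equation}\label{eps}
 \eps_n:=\frac{\gamma\log n}{2n}.
\end{equation}

\begin{theorem}\label{T1}
The limit $Y$ has a density $f$, which is real analytic and belongs to the
Schwartz class. Uniformly in $x\in\mathbb R$,
\begin{equation}\label{global}
 \P(Y_n\le x)=F(x)-\eps_nf'(x)+O(1/n).
\end{equation}
Moreover, uniformly in $k\in\mathbb Z$, with $x=(k-\mu_n)/\hn$,
\begin{equation}\label{local}
 \hn\P(L_n=k)=f(x)-\eps_nf''(x)+O(1/n).
\end{equation}
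\end{theorem}

\begin{theorem}\label{T2}
For every $p\in[1,\infty)$, we have $0<\|f'(Y)/f(Y)\|_p<\infty$ and
\begin{equation}\label{wass}
 d_p(Y_n,Y)\sim\eps_n\,\|f'(Y)/f(Y)\|_p
 \qquad\text{as } n\to\infty.
\end{equation}
\end{theorem}

\begin{remark}\label{Rn}
It is common to divide by $n$ instead of $\hn$ in \eqref{Yn}. This multiplies
$Y_n$ by $1+O(1/n)$. Since $xf^{(j)}(x)$ is bounded for every $j$, and $Y_n$ is
bounded in every $L^p$, both theorems hold for that normalization too.
\end{remark}

\begin{corollary}\label{CQ}
For Quicksort, with either normalization and for $1\le p<\infty$,
\begin{equation*}
 \dK(Y_n,Y)=\max_x|f'(x)|\,\frac{\log n}{n}+O\Bigl(\frac1n\Bigr),
 \qquad
 d_p(Y_n,Y)\sim\Bigl\|\frac{f'(Y)}{f(Y)}\Bigr\|_p\frac{\log n}{n}.
\end{equation*}
\end{corollary}

Hence neither bound for $\dK$ in \eqref{FJ} is sharp, while the lower bound for
$d_2$ has the correct order. The same formulas hold for the random recursive
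tree and the standard preferential attachment tree, with extra factors
$\frac12$ and $\frac14$, respectively, and with their own densities $f$.

The expansion \eqref{local} can be continued to any order.

\begin{theorem}\label{T3}
For every $r\ge1$ there are finitely many Schwartz functions $f_{a,b}$, and a
constant $C$, such that uniformly in $k\in\mathbb Z$, with $x=(k-\mu_n)/\hn$,
\begin{equation}\label{full}
 \hn\P(L_n=k)=\sum_{b=0}^{r-1}\sum_{a\ge0}\frac{(\log n)^a}{n^b}f_{a,b}(x)
 +O\Bigl(\frac{(\log n)^C}{n^{r}}\Bigr).
\end{equation}
\end{theorem}

The idea of the proofs is the following. A split tree is built from balls that
are independent once certain random split vectors are given. The limit $Y$
depends on the split vectors only, so $Y-Y_n$ is a sampling noise. This noise
has size $(\log n/n)^{1/2}$; see \cite{BF,Neininger,Sulzbach} for precise
results. However, it is centred, and thus its effect on the distribution ought
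to be of the order of its square. To prove this we need smooth summands that are
independent of the noise, and we find them in disjoint subtrees. The use of many
disjoint subtrees of a prescribed size for smoothing is taken from \cite{BFR},
although we use them differently.

Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{Spf1},
\ref{Spf2} and \ref{Spf3}.

\section{Notation}\label{Snot}

We let $c$ and $C$ denote positive constants that may change from one place to
the next. They may depend on $\gamma$ and on fixed parameters such as $p$, but
not on $n$ or $t$. Let $\delta_n:=\log(n+1)/n$. The notation \eqref{hn} is used
for all sizes, so that $\hat s=s+\gamma-1$. The characteristic functions of
$Y_n$ and $Y$ are $\varphi_n$ and $\varphi$.

The \emph{profile} of $T_n$ is the sequence $(X_n(h))_{h\ge0}$, where $X_n(h)$
is the number of nodes at depth $h$. Note that $Y_n$ is an affine function of
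the profile.

We use random split trees \cite{Devroye} in the following form, cf.\
\cite[Section 5]{Janson}. Let $\cT_\infty$ be the rooted tree where every node
has children numbered $1,2,\dots$. Give each node $v$ an independent copy
$(P^v_i)_i$ of a random probability vector $(P_i)_i$; these are the \emph{split
vectors}. Given all of them, let balls $1,2,\dots$ choose independent infinite
paths from the root, stepping from $v$ to its $i$th child with probability
$P^v_i$. Each ball in turn is put at the first unoccupied node on its path. We
let $\nu(v)$ be the conditional probability, given the split vectors, that a
path visits $v$.

Take $P_i=\Theta_i\prod_{j<i}(1-\Theta_j)$, with independent Beta variables
$\Theta_j\sim B(\gamma,\gamma+j\chi)$. (If $\gamma=m/(m-1)$, then $\Theta_m=1$
and $P_i=0$ for $i>m$.) By \cite[Theorem 1.5]{Janson}, the sequence of trees
formed by the first $n$ balls then has the same distribution as $(T_n)_{n\ge1}$,
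provided the children of each node are renumbered in order of appearance. We
assume throughout that $(T_n)$ is constructed in this way. Let $\cF_n$ be the
$\sigma$-field generated by the renumbered trees $T_1,\dots,T_n$; it does not
contain the split vectors.

We use two standard facts about $d_p$. It equals the $L^p(0,1)$ distance between
the quantile functions, and $d_p^p$ is jointly convex in the two distributions.

\section{Some lemmas}\label{Slem}

We begin with a martingale calculation. The martingales in it are well known,
see \cite{Regnier,Jabbour,Sulzbach}, and so is the representation of depths by
independent indicators \cite{DS}.

\begin{lemma}\label{Lmart}
$(Y_n)$ is a martingale with respect to $(\cF_n)$. It converges a.s.\ to a limit
$Y$, and for every $p<\infty$,
\begin{equation}\label{Lp}
 \|Y-Y_n\|_p\le C\delta_n^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{condvar}
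 \E\bigl((Y-Y_n)^2\mid\cF_n\bigr)=2\eps_n+Z_n/n+R_n,
\end{equation}
where $Z_n$ is a polynomial of degree at most $2$ in the profile of $T_n$,
$\|Z_n\|_2\le C$, and $\E|R_n|\le C\delta_n/n$.
\end{lemma}

\begin{proof}
Let $H_n$ be the depth of the parent of node $n+1$. The nodes at depth $h$ have
total weight $\gamma X_n(h)+\chi X_n(h+1)$. Hence, for any function $q$,
\begin{equation*}
 \Lambda_n(q):=\E\bigl(q(H_n)\mid\cF_n\bigr)
 =\frac1{\hn}\sum_hq(h)\bigl(\gamma X_n(h)+\chi X_n(h+1)\bigr)
\end{equation*}
is linear in the profile. When node $n+1$ is added, its parent gains weight
$\chi$ and the node itself gets weight $\gamma$, so
\begin{equation}\label{update}
 (n+\gamma)\Lambda_{n+1}(q)=\hn\Lambda_n(q)+\chi q(H_n)+\gamma q(H_n+1).
\end{equation}
Taking conditional expectations, we see that given $\cF_n$, the variable
$H_{n+1}$ is distributed as $H_n$ plus an independent indicator with mean
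$\gamma/(n+\gamma)$. Since $H_1=0$, $H_n$ is distributed as a sum of independent
indicators with means $\gamma/(i+\gamma)$, $1\le i<n$. Let
$\bar H_n:=H_n-\E H_n$. Then $\sigma_n^2:=\Var H_n=\gamma\log n+O(1)$, and
$\|\bar H_n\|_p\le C\log^{1/2}(n+1)$ by Rosenthal's inequality.

For $q(h)=h$ we have $\Lambda_n(q)=(L_n-\chi(n-1))/\hn$, and thus
$Y_n=\E(\bar H_n\mid\cF_n)$. Let $Q_n:=\E(\bar H_n^2\mid\cF_n)-\sigma_n^2$. By
the description of $H_{n+1}$ just given, $Y_n$ and $Q_n$ are martingales, with
$Y_1=Q_1=0$. By \eqref{update},
\begin{equation}\label{incr}
 Y_{n+1}-Y_n=(\bar H_n-Y_n)/(n+\gamma),
\end{equation}
and similarly $\|Q_{n+1}-Q_n\|_2\le C\log(n+1)/n$. Hence $\|Q_n\|_2\le C$.
Furthermore, Burkholder's and Minkowski's inequalities give, for $p\ge2$ and
$N>n$,
\begin{equation*}
 \|Y_N-Y_n\|_p^2\le C\sum_{m\ge n}\frac{\log(m+1)}{m^2}\le C\delta_n .
\end{equation*}
This yields the convergence and \eqref{Lp}.

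Finally, $\Var(H_m\mid\cF_m)=\sigma_m^2+Q_m-Y_m^2$. Hence \eqref{incr} and the
martingale properties give
\begin{equation*}
 \E\bigl((Y-Y_n)^2\mid\cF_n\bigr)
 =\sum_{m\ge n}
 \frac{\sigma_m^2+Q_n-Y_n^2-\E((Y_m-Y_n)^2\mid\cF_n)}{(m+\gamma)^2}.
\end{equation*}
The terms $\sigma_m^2$ contribute $2\eps_n+O(1/n)$. We let $Z_n/n$ be the sum of
this non-random $O(1/n)$ and the contribution of $Q_n-Y_n^2$. What remains is
$R_n$, and $\E|R_n|\le C\delta_n/n$ by \eqref{Lp}.
\end{proof}

\begin{lemma}\label{Lenv}
$Y$ is a.s.\ equal to a function of the split vectors.
\end{lemma}

\begin{proof}
Let $T'_{n-1}$ be the tree formed by balls $2,\dots,n$ when ball 1 is left out.
As a subset of $\cT_\infty$, it equals $T_n$ with one node removed. This is
clear for $n=1$. For $n\ge2$, the two trees differ only in the principal subtree
chosen by ball 2, and there they are built from the same balls except for the
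first one, so the claim follows by induction.

The two path lengths thus differ by at most $1+\max_{m<n}H_m$. This is a.s.\
$o(n)$, by $\E H_m^2=O(\log^2m)$ and the Borel--Cantelli lemma. Also,
$\mu_n-\mu_{n-1}=O(\log n)$. Consequently, $Y$ is a.s.\ unchanged when the first
ball is left out. Given the split vectors, $Y$ is therefore a shift-invariant
function of an i.i.d.\ sequence of paths, and hence a.s.\ constant.
\end{proof}

Next, let $J$ be a finite stopping time for $(\cF_n)$, and let $u_1,\dots,u_r$
be distinct leaves of $T_J$, chosen in an $\cF_J$-measurable way. (The number
$r$ may be random.) Let $T^{(i)}_1,T^{(i)}_2,\dots$ be the successive states of
the subtree rooted at $u_i$, and define $Y^{(i)}_m$ and $Y^{(i)}$ from them as
above. For $n\ge J$, let $N_i$ be the size of this subtree in $T_n$, and put
\begin{equation*}
 a_i:=\hat N_i/\hn,\qquad \nu_i:=\nu(u_i).
\end{equation*}
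We define two $\sigma$-fields, both containing the positions of the first $J$
balls. The first, $\cS$, contains in addition all split vectors. The second,
$\cO$, contains in addition what happens outside the $r$ subtrees of
$\cT_\infty$ rooted at $u_1,\dots,u_r$. This means the split vectors outside
them and, for each later ball, either its position (if it stops outside) or the
index of the subtree that it enters.

\begin{lemma}\label{Lsub}
The following hold, where statements involving $n$ refer to the event $J\le n$.
\begin{enumerate}
\item[(i)] Given $\cF_J$, the vector $(\nu_1,\dots,\nu_r,1-\sum_i\nu_i)$ has the
Dirichlet distribution with parameters $(\gamma,\dots,\gamma,\hat J-r\gamma)$,
where a parameter $0$ gives a coordinate $0$. Moreover,
$a_i=\E(\nu_i\mid\cF_n)$.
\item[(ii)] Given $\cS$, the numbers $N_i-1$ are the cell counts in $n-J$
independent trials with cell probabilities $\nu_i$.
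\item[(iii)] Given $\cO$, the $r$ sequences $(T^{(i)}_m)_{m\ge1}$ are independent
copies of $(T_m)_{m\ge1}$.
\item[(iv)] There are $\cO$-measurable $B_n$ and $B$ such that
\begin{equation}\label{decomp}
 Y_n=B_n+\sum_ia_iY^{(i)}_{N_i},\qquad Y=B+\sum_i\nu_iY^{(i)}.
\end{equation}
The variables $B$ and $Y^{(i)}$ are $\cS$-measurable.
\end{enumerate}
\end{lemma}

\begin{proof}
After time $J$, the nodes $u_i$ and their ancestors are occupied. A later ball
thus enters the $i$th subtree exactly when its path visits $u_i$, which gives
(ii). In particular, $a_i\to\nu_i>0$ a.s.\ as $n\to\infty$.

In the preferential attachment description, the weights $\hat N_i$ of the
subtrees and the weight of the rest of the tree form a P\'olya urn, in which
each step adds 1 to the colour drawn. The initial weights are those in (i). The
proportions in such an urn are martingales with a Dirichlet limit
\cite{Athreya}, and (i) follows.

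The information in $\cO$ involves neither the split vectors inside the subtrees
nor the steps taken there by the later balls. This gives (iii).

The nodes in the $i$th subtree contribute to $L_n$ the depth of $u_i$ times
$N_i$, plus $\mu_{N_i}+\hat N_iY^{(i)}_{N_i}$. This yields the first formula in
\eqref{decomp}, and the second follows by letting $n\to\infty$. The last claim
follows from Lemma \ref{Lenv}, applied to the whole tree and to the subtrees.
\end{proof}

\begin{lemma}\label{Lleaves}
The number $K_j$ of leaves in $T_j$ satisfies $\P(K_j<j/16)\le Ce^{-cj}$.
\end{lemma}

\begin{proof}
We have $K_{i+1}=K_i+1$ unless the new node is attached to a leaf, in which case
$K_{i+1}=K_i$. The latter has conditional probability $\gamma K_i/(i+\gamma-1)$.
This is at most $\frac12$ if $j\ge4$, $j/2\le i<j$ and $K_i<j/16$. Hence the
probability in the statement is at most
$\P(\operatorname{Bin}(\lfloor j/2\rfloor,\frac12)<j/16)$.
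\end{proof}

\section{Proof of Theorem \ref{T1}}\label{Spf1}

The main step is a bound for the characteristic function on the whole range of
frequencies. We need it with an extra polynomial factor.

\begin{lemma}\label{Ldecay}
Let $d\ge0$ be fixed, and let $Z$ be a polynomial of degree at most $d$ in the
profile of $T_n$. Then, for all $n\ge1$ and $|t|\le\pi\hn$,
\begin{equation}\label{decay}
 \bigl|\E\bigl(Ze^{\ii tY_n}\bigr)\bigr|\le Ce^{-c|t|}\|Z\|_2,
\end{equation}
where $c$ and $C$ depend on $\gamma$ and $d$ only.
\end{lemma}

\begin{proof}
We may assume that $t$ is positive and large, and then $n$ is large too. Let
$\omega:=t/\hn\in(0,\pi]$ and $\psi_s:=\E e^{\ii\omega L_s}$, so that
$|\psi_s|=|\varphi_s(\hat s\omega)|$.

\emph{Step 1: The choice of scale.}
We claim that there are a constant $\eta>0$ and an integer $j$ with
$ct\le j\le n/2$ such that the following holds with $m:=(n-j)/j$. If $K$ is
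Poisson with mean in $[m/2,4m]$, then
\begin{equation}\label{good}
 \P\bigl(|\psi_{K+1}|\le1-\eta\bigr)\ge\eta .
\end{equation}

Note that $L_3$ takes both values 2 and 3 with positive probability. By Lemma
\ref{Lmart}, $\Var Y_s\ge\Var Y_3>0$ for $s\ge3$, and the third absolute moments
of $Y_s$ are bounded. Hence there is $\tau\in(0,1)$ such that
\begin{equation}\label{small}
 |\varphi_s(x)|\le1-cx^2,\qquad s\ge3,\ |x|\le\tau.
\end{equation}
Let $\kappa:=20/\tau$, and let $\omega_0$ be a small constant.

If $\omega\le\omega_0$, take $j:=\lceil\kappa t\rceil$. Provided $\omega_0$ is
small enough, $j\le n/2$ and $1/(8\kappa)\le m\omega\le2/\kappa$. Moreover, $m$
is then so large that $m\ge8$ and $\P(m/4\le K\le8m)\ge\frac12$. On this event,
$s=K+1$ satisfies $s\ge3$ and $1/(32\kappa)\le\hat s\omega\le\tau$. Thus
\eqref{good} follows from \eqref{small}.

If $\omega>\omega_0$, take $j:=\lfloor n/2\rfloor$. Then $1\le m\le2$, so
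$\P(K=2)\ge c$. Furthermore, $|\psi_3|\le1-c$ uniformly for
$\omega\in[\omega_0,\pi]$, and \eqref{good} holds again.

\emph{Step 2: There are many good subtrees.}
Apply Lemma \ref{Lsub} with $J=j$ and all the leaves of $T_j$. Call the leaf
$u_i$ \emph{good} if $|\psi_{N_i}|\le1-\eta$, and let $G$ be the number of good
leaves. We claim that, for some constant $c_0>0$ and $g:=\lceil c_0j\rceil$,
\begin{equation}\label{many}
 \P(G<g)\le Ce^{-cj}.
\end{equation}

By Lemma \ref{Lsub}(i), given $\cF_j$, the $\nu_i$ are jointly distributed as
$\Gamma_i/\Gamma$, where the $\Gamma_i$ are independent Gamma variables with
shape $\gamma$, and $\Gamma$ is Gamma with shape $j+\gamma-1$. Use Lemma
\ref{Lleaves} and Chernoff bounds. Except with probability $Ce^{-cj}$, we have
$j/2\le\Gamma\le2j$, and $\Gamma_i\in[1,2]$ for at least
$l:=\lceil c_1j\rceil$ indices $i$, where $c_1\in(0,\frac1{10})$ is a constant.
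Hence, except with this probability, we can choose $l$ leaves with
$1/(2j)\le\nu_i\le4/j$. The sum $\nu$ of their $\nu_i$ is at most $\frac12$.

Condition on $\cS$, and let $N:=n-j$. By Lemma \ref{Lsub}(ii), the counts
$N_i-1$ of the chosen leaves are multinomial. Compare them with independent
Poisson variables with means $N\nu_i\in[m/2,4m]$. At a point $(k_i)$, the ratio
of the two probabilities is
\begin{equation*}
 \frac{\P\bigl(\operatorname{Po}(N(1-\nu))=N-\sum_ik_i\bigr)}
 {\P\bigl(\operatorname{Po}(N)=N\bigr)}\le C .
\end{equation*}
For the independent variables, \eqref{good} shows that the number of good leaves
dominates $\operatorname{Bin}(l,\eta)$. Another Chernoff bound yields
\eqref{many}.

\emph{Step 3: Conclusion.}
Note that $G$ is $\cO$-measurable. On the event $G\ge g$, select the first $g$
good leaves, and condition on $\cO$ and on the subtrees at all other leaves.
By Lemma \ref{Lsub}(iii), the $g$ selected subtrees of $T_n$ are still
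independent. Apart from a constant factor of modulus 1, $e^{\ii tY_n}$ equals
$\prod_iW_i$, where $W_i$ is $e^{\ii\omega L}$ with $L$ the path length of the
$i$th selected subtree. Expand this as
\begin{equation}\label{hoeff}
 \prod_iW_i=\sum_S\ \prod_{i\in S}(W_i-\psi_{N_i})\prod_{i\notin S}\psi_{N_i},
\end{equation}
summing over all subsets $S$ of the selected indices.

The profile of $T_n$ is a constant plus a sum of contributions from the selected
subtrees. Hence $Z$ is a sum of terms, each depending on at most $d$ of these
subtrees. It follows that a term in \eqref{hoeff} with $|S|>d$ has conditional
mean 0 after multiplication by $Z$. There are at most $(g+1)^d$ other terms, and
each is bounded by $2^d(1-\eta)^{g-d}$. Using the Cauchy--Schwarz inequality on
the event $G<g$, we obtain
\begin{equation*}
 \bigl|\E\bigl(Ze^{\ii tY_n}\bigr)\bigr|
 \le2^d(g+1)^d(1-\eta)^{g-d}\E|Z|+\P(G<g)^{1/2}\|Z\|_2 .
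\end{equation*}
Since $j\ge ct$, this and \eqref{many} give \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $Z=Y_n^k$ in Lemma \ref{Ldecay} and let $n\to\infty$. This shows that
$\varphi$ and each of its derivatives decay exponentially. Hence $Y$ has a
density $f$ in the Schwartz class, and $f$ extends analytically to a strip
around the real axis.

Write $e^{\ii tY}=e^{\ii tY_n}e^{\ii t(Y-Y_n)}$ and expand the last factor by
Taylor's formula. The linear term has mean 0, since $\E(Y-Y_n\mid\cF_n)=0$. Thus
Lemma \ref{Lmart} gives $|\varphi_n(t)-\varphi(t)|\le Ct^2\delta_n$ and, more
precisely,
\begin{equation*}
 \varphi_n(t)-\varphi(t)=\eps_nt^2\varphi_n(t)
 +\frac{t^2}{2n}\E\bigl(Z_ne^{\ii tY_n}\bigr)
 +O\bigl((t^2+|t|^3)\delta_n^{3/2}\bigr).
\end{equation*}
Let $\Delta_n(t):=\varphi_n(t)-(1+\eps_nt^2)\varphi(t)$. By these two estimates
and Lemma \ref{Ldecay}, for $|t|\le\pi\hn$,
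\begin{equation}\label{D1}
 |\Delta_n(t)|\le \frac Cnt^2e^{-c|t|}+C(t^2+t^4)\delta_n^{3/2}.
\end{equation}
Lemma \ref{Ldecay} also gives $|\Delta_n(t)|\le C(1+t^2)e^{-c|t|}$ in this range.
Use \eqref{D1} for $|t|\le C_0\log n$, with $C_0$ a large constant, and the
second bound for larger $|t|$. This yields
\begin{equation}\label{D2}
 \int_{-\pi\hn}^{\pi\hn}\bigl(1+|t|^{-1}\bigr)|\Delta_n(t)|\dd t=O(1/n).
\end{equation}

Since $L_n$ is integer-valued, for $x=(k-\mu_n)/\hn$,
\begin{equation}\label{inv}
 \hn\P(L_n=k)=\frac1{2\pi}\int_{-\pi\hn}^{\pi\hn}e^{-\ii tx}\varphi_n(t)\dd t .
\end{equation}
The function $(1+\eps_nt^2)\varphi(t)$ is the Fourier transform of
$f-\eps_nf''$, and the integral of its modulus over $|t|>\pi\hn$ is
exponentially small. Hence \eqref{local} follows from \eqref{D2} and
\eqref{inv}. Finally, Esseen's smoothing inequality \cite[Section XVI.3]{Feller}
bounds $\sup_x|\P(Y_n\le x)-F(x)+\eps_nf'(x)|$ by
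\begin{equation*}
 \frac1\pi\int_{-\pi\hn}^{\pi\hn}\frac{|\Delta_n(t)|}{|t|}\dd t
 +\frac{C}{\hn}\sup_x|f(x)-\eps_nf''(x)|,
\end{equation*}
and \eqref{global} follows from \eqref{D2}.
\end{proof}

\section{An auxiliary result}\label{Saux}

Theorem \ref{T1} is not enough for the Wasserstein distances, since a uniform
error bound says little about the quantiles where $f$ is small. We use instead a
general inequality. Its proof follows the method of Otto and Villani \cite{OV}
of bounding the velocity of an interpolation.

Let $p\ge2$ be an integer. For a random variable $A$ with an absolutely
continuous density $q$, let
\begin{equation*}
 I_p(A):=\int_{q>0}|q'|^pq^{1-p}\dd x .
\end{equation*}
Bobkov \cite{Bobkov} has shown that if $A$ is a sum of $p+1$ independent random
variables, each having a density with total variation at most $\beta$, then
\begin{equation}\label{bobkov}
 I_p(A)\le C_p\beta^p .
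\end{equation}

\begin{lemma}\label{Lsmooth}
Let $A$ and $\xi$ be independent, with $A\in L^p$, $\xi\in L^{2p}$ and
$\E\xi=0$. Then
\begin{equation}\label{smooth}
 d_p(A+\xi,A)\le2I_p(A)^{1/p}\|\xi\|_{2p}^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $I_p(A)<\infty$. For $0\le s\le1$, the density of $A+s\xi$ is
$q_s(x):=\E q(x-s\xi)$. It satisfies $\partial_sq_s+\partial_xj_s=0$ in the weak
sense, with $j_s(x):=\E(\xi q(x-s\xi))$. By the standard bound for solutions of
the continuity equation \cite[Theorem 8.3.1]{AGS},
\begin{equation}\label{BB}
 d_p(A+\xi,A)\le\int_0^1\Bigl(\int|j_s|^pq_s^{1-p}\dd x\Bigr)^{1/p}\dd s .
\end{equation}

Let $\xi'$ be an independent copy of $\xi$, and put $y:=q(x-s\xi)$ and
$z:=q(x-s\xi')$. Since $\E\xi=0$, we have
$j_s(x)=\frac12\E((\xi-\xi')(y-z))$, while $q_s(x)=\frac12\E(y+z)$. By H\"older's
inequality and the mean value theorem,
\begin{align*}
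 |j_s(x)|^pq_s(x)^{1-p}
 &\le\E\bigl(|\xi-\xi'|^p|y-z|^p(y+z)^{1-p}\bigr)\\
 &\le p^p\E\bigl(|\xi-\xi'|^p|y^{1/p}-z^{1/p}|^p\bigr).
\end{align*}
The function $q^{1/p}$ is absolutely continuous, and its derivative has $L^p$
norm $I_p(A)^{1/p}/p$. (Consider $(q+\eps)^{1/p}$ and let $\eps\to0$.) Therefore
\begin{equation*}
 p^p\int|y^{1/p}-z^{1/p}|^p\dd x\le s^p|\xi-\xi'|^pI_p(A).
\end{equation*}
The integrand in \eqref{BB} is thus at most
$sI_p(A)^{1/p}\|\xi-\xi'\|_{2p}^2$, and \eqref{smooth} follows.
\end{proof}

We need a conditional version. Let $\cC$ be a $\sigma$-field and let $D\in L^p$
be $\cC$-measurable. Suppose that $A$ and $\xi$ are conditionally independent
given $\cC$, and that $\E(\xi\mid\cC)=0$. Write $I_p(A\mid\cC)$ for $I_p$ of the
conditional distribution of $A$. Then Lemma \ref{Lsmooth}, the convexity of
$d_p^p$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{csmooth}
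 d_p(A+D+\xi,A+D)\le2\,\|I_p(A\mid\cC)\|_2^{1/p}\,\|\xi\|_{4p}^2 .
\end{equation}

\section{Proof of Theorem \ref{T2}}\label{Spf2}

\begin{lemma}\label{LTV}
Let $U$ be uniform on $(0,1)$ and independent of $Y_n$. Then the density of
$Y_n+U/\hn$ has total variation at most $C$, for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $x_k:=(k-\mu_n)/\hn$ and $e_k:=\P(L_n=k)-\P(L_n=k-1)$. The total variation
is $\hn\sum_k|e_k|$. We have
\begin{equation*}
 \Phi(t):=\sum_ke_ke^{\ii tx_k}=(1-e^{\ii t/\hn})\varphi_n(t).
\end{equation*}
By Lemma \ref{Ldecay} with $Z=1$ and $Z=Y_n$, we have
$|\Phi(t)|+|\Phi'(t)|\le C\hn^{-1}(1+|t|)e^{-c|t|}$ for $|t|\le\pi\hn$. Hence,
by Parseval's formula,
\begin{equation*}
 \sum_k(1+x_k^2)e_k^2
 =\frac1{2\pi\hn}\int_{-\pi\hn}^{\pi\hn}\bigl(|\Phi|^2+|\Phi'|^2\bigr)\dd t
 \le C\hn^{-3}.
\end{equation*}
Since $\sum_k(1+x_k^2)^{-1}\le C\hn$, the Cauchy--Schwarz inequality gives the
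result.
\end{proof}

\begin{lemma}\label{Lupper}
For every $p<\infty$, $d_p(Y_n,Y)\le C\delta_n$.
\end{lemma}

\begin{proof}
We may assume that $p\ge2$ is an integer and that $n$ is large. Fix an integer
$b$ with $b\gamma\ge2p+1$, and let $r:=2b(p+1)$. Let $J$ be the first time that
the tree has $r$ leaves, and apply Lemma \ref{Lsub} to these leaves. By Lemma
\ref{Lleaves}, $J$ has exponential tails.

The event $J>n$ contributes at most $\E(|Y_n-Y|^p;J>n)$ to $d_p(Y_n,Y)^p$, and
this is exponentially small. We therefore condition on $J\le n$ in the rest of
the proof. This event belongs to every $\sigma$-field used below, so the
conditioning does not affect any conditional distribution, and it increases
moments by at most a factor 2.

Divide $\{1,\dots,r\}$ into two sets $E_1$ and $E_2$, each consisting of $p+1$
blocks of size $b$. Let $U_i$ be uniform on $(0,1)$, independent of each other
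and of everything else, and define
\begin{equation*}
 A_1:=\sum_{i\in E_1}a_iY^{(i)}_{N_i},\qquad
 A_1^*:=A_1+\frac1{\hn}\sum_{i\in E_1}U_i,\qquad
 A_2:=\sum_{i\in E_2}\nu_iY^{(i)} .
\end{equation*}
The variables $A_1^*$ and $A_2$ will be our smooth summands. We first show that
\begin{equation}\label{fisher}
 \|I_p(A_1^*\mid\cO)\|_2\le C,\qquad \|I_p(A_2\mid\cO)\|_2\le C .
\end{equation}
Given $\cO$, the variables $\nu_iY^{(i)}$ are independent, and their densities
have total variation at most $C/\nu_i$. Convolution does not increase total
variation. Hence the sum of these variables over a block has a density with
total variation at most $C/S$, where $S$ is the sum of $\nu_i$ over the block.
By Lemma \ref{Lsub}(i), $S\sim B(b\gamma,\hat J-b\gamma)$ given $\cF_J$, and so
\begin{equation*}
 \E\bigl(S^{-2p}\mid\cF_J\bigr)=\prod_{l=1}^{2p}\frac{\hat J-l}{b\gamma-l}
 \le CJ^{2p}.
\end{equation*}
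Thus $\E S^{-2p}\le C$, and the second bound in \eqref{fisher} follows from
\eqref{bobkov}. The first is proved in the same way, using Lemma \ref{LTV} and
with $a_i$ in place of $\nu_i$. Here the sum of $a_i$ over a block equals
$\E(S\mid\cF_n)$, so Jensen's inequality gives the required negative moment.

Recall \eqref{decomp}. We go from $Y_n$ to $Y$ through the two variables
\begin{equation*}
 V_1:=B+A_1+A_2,\qquad V_2:=B+\sum_{i\in E_1}a_iY^{(i)}+A_2 ,
\end{equation*}
and use \eqref{csmooth} three times. In each case, the smooth summand has the
same conditional distribution given $\cC$ as given $\cO$, so that \eqref{fisher}
applies.

\emph{From $Y_n$ to $V_1$.}
Let $\cO'$ be generated by $\cO$ and the sequences $(T^{(i)}_m)_m$ with
$i\in E_2$. Both $D:=Y_n-A_1$ and $\xi:=V_1-Y_n$ are $\cO'$-measurable. By Lemma
\ref{Lsub}(iii), the variable
\begin{equation*}
 Y-V_1=\sum_{i\in E_1}\bigl(\nu_iY^{(i)}-a_iY^{(i)}_{N_i}\bigr)
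\end{equation*}
has conditional mean 0 given $\cO'$. Hence $\xi=\E(Y-Y_n\mid\cO')$, and
$\|\xi\|_{4p}\le C\delta_n^{1/2}$ by \eqref{Lp}.

Let $\cC$ be generated by $J$, $D$ and $(N_i)_{i\in E_1}$. It is contained in
both $\cO'$ and $\cF_n$, so $\E(\xi\mid\cC)=\E(Y-Y_n\mid\cC)=0$. The conditional
distribution of $A_1^*$ given $\cO'$ depends only on $(N_i)_{i\in E_1}$, and thus
$A_1^*$ and $\xi$ are conditionally independent given $\cC$. Since
$|A_1^*-A_1|\le r/\hn$, \eqref{csmooth} yields
\begin{equation*}
 d_p(Y_n,V_1)\le d_p(A_1^*+D,A_1^*+D+\xi)+2r/\hn\le C\delta_n .
\end{equation*}

\emph{From $V_1$ to $V_2$.}
Let $\cC$ be generated by $\cO$ and $(Y^{(i)}_{N_i})_{i\in E_1}$. Then $V_1-A_2$
is $\cC$-measurable. The variable
\begin{equation*}
 \xi:=V_2-V_1=\sum_{i\in E_1}a_i\bigl(Y^{(i)}-Y^{(i)}_{N_i}\bigr)
\end{equation*}
is conditionally independent of $A_2$ given $\cC$ by Lemma \ref{Lsub}(iii), and
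it has conditional mean 0 by the martingale property. Since
$a_i\delta_{N_i}^{1/2}\le C\delta_n^{1/2}$, \eqref{Lp} gives
$\|\xi\|_{4p}\le C\delta_n^{1/2}$. Hence $d_p(V_1,V_2)\le C\delta_n$.

\emph{From $V_2$ to $Y$.}
Here we condition in the opposite direction, on the limit rather than on the
finite tree. We have $V_2-Y=\sum_{i\in E_1}(a_i-\nu_i)Y^{(i)}=\xi+\xi'$, where
\begin{equation*}
 \xi:=\frac1{\hn}\sum_{i\in E_1}\bigl(N_i-1-(n-J)\nu_i\bigr)Y^{(i)},\qquad
 \xi':=\frac1{\hn}\sum_{i\in E_1}(\gamma-\hat J\nu_i)Y^{(i)} .
\end{equation*}
Clearly, $\|\xi'\|_p\le C/n$. Let $\cC$ be generated by $J$, $B$, all $\nu_i$,
and $(Y^{(i)})_{i\in E_1}$. Then $Y-A_2$ is $\cC$-measurable, and $A_2$ and $\xi$
are conditionally independent given $\cC$ by Lemma \ref{Lsub}(iii). By Lemma
\ref{Lsub}(iv), $\cC\subseteq\cS$, and given $\cS$, each $N_i-1$ is
$\operatorname{Bin}(n-J,\nu_i)$. Therefore $\E(\xi\mid\cC)=0$ and
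$\|\xi\|_{4p}\le Cn^{-1/2}$. Thus \eqref{csmooth} gives $d_p(V_2,Y)\le C/n$.

The lemma follows by the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $F_n$ be the distribution function of $Y_n$. Since $f$ is analytic, its zeros
are isolated. Hence $x:=F^{-1}(u)$ satisfies $f(x)>0$ for all but countably many
$u\in(0,1)$. For such $u$ and any fixed real $y$, \eqref{global} gives
\begin{equation*}
 F_n(x+y\eps_n)=u+\eps_n\bigl(yf(x)-f'(x)\bigr)+o(\eps_n).
\end{equation*}
Taking $y$ on either side of $f'(x)/f(x)$, we find that
\begin{equation}\label{quant}
 \frac{F_n^{-1}(u)-F^{-1}(u)}{\eps_n}\to\frac{f'(F^{-1}(u))}{f(F^{-1}(u))}
 \qquad\text{for a.e.\ }u .
\end{equation}
By Lemma \ref{Lupper}, the left-hand side is bounded in $L^{2p}(0,1)$. Hence the
limit belongs to $L^p(0,1)$, and \eqref{quant} holds also in $L^p(0,1)$. Taking
norms gives \eqref{wass}. The norm of the limit is positive since $f$ is not
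constant.
\end{proof}

\begin{remark}
For $p=2$, the constant in \eqref{wass} is the square root of the Fisher
information of $Y$. Comparing the variances, as in \cite{FJrates}, gives the
lower bound $(1+o(1))\eps_n(\Var Y)^{-1/2}$. This is consistent with
\eqref{wass} by the Cram\'er--Rao inequality.
\end{remark}

\section{Proof of Theorem \ref{T3}}\label{Spf3}

Call a numerical sequence \emph{regular} if, for every $r$, it equals a finite
linear combination of terms $n^{-b}(\log n)^a$, with integers $a,b\ge0$, up to an
error $O(n^{-r})$. Sums and products of regular sequences are regular. By the
Euler--Maclaurin formula, $\sum_{m\ge n}m^{-b}(\log m)^a$ is regular when
$b\ge2$. Each cumulant of $H_n$ is a sum over $i<n$ of a polynomial in
$\gamma/(i+\gamma)$ without constant term, and is thus regular too.

Define random variables $M_{k,n}$ by the formal power series
\begin{equation}\label{M}
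 M_n(\theta):=\frac{\E(e^{\theta\bar H_n}\mid\cF_n)}{\E e^{\theta\bar H_n}}
 =1+\sum_{k\ge1}M_{k,n}\theta^k .
\end{equation}
Each $M_{k,n}$ is an affine function of the profile, and $M_{1,n}=Y_n$. By
\eqref{update},
\begin{equation}\label{Mincr}
 M_{n+1}(\theta)-M_n(\theta)
 =\frac{\chi+\gamma e^\theta}{\hn+\chi+\gamma e^\theta}
 \Bigl(\frac{e^{\theta\bar H_n}}{\E e^{\theta\bar H_n}}-M_n(\theta)\Bigr).
\end{equation}
The coefficients of the first factor are $n^{-1}$ times regular sequences. Those
of $e^{\theta\bar H_n}/\E e^{\theta\bar H_n}$ are polynomials in $\bar H_n$ with
regular coefficients. Hence $(M_{k,n})_n$ is a martingale whose increments are
$O((\log n)^C/n)$ in every $L^p$, and it converges in every $L^p$ to a limit
$M_{k,\infty}$.

Furthermore, \eqref{M} shows that each conditional moment of $\bar H_n$ given
$\cF_n$ is an affine function of finitely many $M_{k,n}$, with regular
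coefficients. Consequently, by \eqref{Mincr}, the conditional expectation given
$\cF_n$ of a fixed product of $l$ increments $M_{k,n+1}-M_{k,n}$ equals $n^{-l}$
times a polynomial in the $M_{k,n}$ with regular coefficients.

For a polynomial $P$ in $t$ and finitely many further variables, let
\begin{equation*}
 u_n(P):=\E\bigl(P(t,M_{1,n},M_{2,n},\dots)e^{\ii tM_{1,n}}\bigr),
 \qquad 1\le n\le\infty .
\end{equation*}
Write $O^*(n^{-r})$ for a quantity bounded by $C(1+|t|)^C(\log n)^Cn^{-r}$ for
all real $t$ and $n\ge2$. We claim that for every $r\ge0$ and every $P$, there
are finitely many polynomials $P_{a,b}$ such that
\begin{equation}\label{claim}
 u_n(P)=\sum_{b<r}\sum_a\frac{(\log n)^a}{n^b}u_\infty(P_{a,b})+O^*(n^{-r}).
\end{equation}

This is trivial for $r=0$. Assume that it holds for some $r$ and all $P$. Expand
$P(t,x)e^{\ii tx_1}$ at $x=(M_{k,n+1})_k$ by Taylor's formula around
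$(M_{k,n})_k$, with a remainder of order $r+2$, and take expectations. The terms
of order 1 vanish by the martingale property, and the remainder is
$O^*(n^{-r-2})$ by H\"older's inequality. In the other terms we first condition
on $\cF_n$. This gives, for some polynomials $P'_{a,b}$,
\begin{equation*}
 u_{n+1}(P)-u_n(P)=\sum_{b=2}^{r+1}\sum_a\frac{(\log n)^a}{n^b}u_n(P'_{a,b})
 +O^*(n^{-r-2}).
\end{equation*}
Apply the induction hypothesis to each $u_n(P'_{a,b})$. Since $b\ge2$, the new
errors are $O^*(n^{-r-2})$. Summing from $n$ to $\infty$ then yields
\eqref{claim} with $r+1$ in place of $r$, which proves the claim.

Now take $P=1$, so that $u_n(P)=\varphi_n(t)$. By Lemma \ref{Ldecay} and passage
to the limit, each $u_\infty(P_{a,b})$ and all its derivatives in $t$ decay
exponentially. It is thus the Fourier transform of a Schwartz function
$f_{a,b}$. In the inversion formula \eqref{inv}, use \eqref{claim} for
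$|t|\le C_0\log n$ and the exponential bounds for larger $|t|$, with $C_0$ large
depending on $r$. This gives \eqref{full}. \qed

\end{document}
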